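\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\sph}{\mathbb{S}^{n}}
\newcommand{\pom}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\SL}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Uniform rectifiability and harmonic measure]{Uniform rectifiability and harmonic measure: an elementary proof of the weak-$A_\infty$ property}
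\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hofmann and Martell that harmonic measure is weak-$A_\infty$ in a 1-sided NTA domain $\Omega\subset\ree$, $n\ge2$, with uniformly rectifiable boundary. The geometric half of the proof streamlines arguments of Azzam--Hofmann--Martell--Nystr\"om--Toro and of Azzam. In the analytic half, the theorems of Dahlberg and of Bennewitz and Lewis are replaced by two elementary arguments on level sets. The proof uses no dyadic grid on the boundary, sawtooth domains, doubling of harmonic measure, boundary Harnack principle or theory of weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of F. and M. Riesz \cite{RR}, later made quantitative by Lavrentiev \cite{Lav}, harmonic measure and arclength have the same null sets on a rectifiable Jordan curve. An example of Bishop and Jones \cite{BiJo} shows that rectifiability has to be accompanied by some connectivity. Hofmann and Martell found a scale invariant theorem of this kind in higher dimensions that asks nothing of the complement of the domain. Its terms are defined in Section \ref{ss-def}.

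\begin{theorem}[{\cite[Theorem 1.26]{HM}}]\label{th-main}
Let $\Omega\subset\ree$, $n\ge2$, be a 1-sided NTA domain with uniformly rectifiable boundary. Then $\omega^{X_\Delta}\in$ weak-$A_\infty(\Delta)$ for every surface ball $\Delta$. The constants depend only on $n$ and on the ADR, UR, Corkscrew and Harnack Chain constants.
\end{theorem}

In this paper we prove Theorem \ref{th-main} from first principles. Beyond textbook potential theory, the only tools are Fubini's theorem and the Vitali covering lemma.

We first review earlier work. The Lipschitz case is due to Dahlberg \cite{Dah}, and the chord-arc case to David and Jerison \cite{DJe} and Semmes \cite{Se}. The proof in \cite{HM} applies \cite{DJe} in sawtooth subdomains. It assembles the results by a corona decomposition and extrapolation of Carleson measures, and concludes with the work of Bennewitz and Lewis \cite{BL}. The converse theorem is in \cite{HMU}, and \cite{AHMMT} characterizes the weak-$A_\infty$ property without Harnack Chains. The shortest route to Theorem \ref{th-main} that we can put together from the literature has four links.

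\begin{enumerate}
\item[(a)] $\Omega$ has exterior Corkscrew points \cite{AHMNT}. Of the two proofs given there, one rests on the Poincar\'e inequality for sawtooth regions from \cite{HM}, and the other on the bilateral weak geometric lemma of David and Semmes \cite{DS}.
\item[(b)] Hence $\Omega$ has interior big pieces of Lipschitz domains. This goes back to \cite{DJe} (see also \cite{Ba}), and Azzam \cite{Az1} found a much shorter proof.
\item[(c)] Hence, by Dahlberg's theorem, sets of nearly full surface measure have harmonic measure bounded below. The usual proofs of this lower bound first obtain a reverse H\"older inequality on all surface balls \cite{Dah,JK1}, and then invert it by the theory of $A_\infty$ weights \cite{CF}.
\item[(d)] The lower bound implies weak-$A_\infty$ \cite{BL}. The proof averages over concentric spheres and then applies a Gehring type lemma for non-doubling measures; see \cite[Lemma 3.2]{HL} for the statement and \cite{Pr} for a recent treatment of that lemma. The alternative is to use the theory of NTA domains \cite{JK2} together with \cite{CF}.
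\end{enumerate}

We keep this order of steps, and claim no novelty for it or for the four statements. The main simplification is that the theories behind (c) and (d) are not needed. Each is replaced by an argument of about a page.

For (d), we extend the Hardy--Littlewood maximal function to the ambient space and apply the maximum principle in its sublevel sets. This gives a good-$\lambda$ inequality at once, and the familiar hole-filling trick finishes the proof. For (c), we prove the lower bound directly, without a reverse H\"older inequality. The use of a positive derivative of the Green function comes from \cite{Dah,JK1}, and the integration of a reverse weak type inequality from Stein's $L\log L$ theorem \cite{St}. Apart from these ingredients, the two arguments are new as far as we know.

The ideas in the geometric steps belong to others. Our proof of (a) follows the analytic proof in \cite{AHMNT}, which descends from \cite[Lemma 5.10]{HM} and \cite{DS}; we replace the Poincar\'e inequality by integration along a single path. Our proof of (b) uses Azzam's idea that, by Fubini's theorem and porosity, lines of sight to the boundary can be widened to cones. We average over viewpoints where he averages over directions. This yields a star-shaped domain immediately, with no further selection of cones. Radial Lipschitz graphs over an interior point also appear in \cite{JKV}.

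\subsection{Notation and Definitions}\label{ss-def}

\begin{itemize}
\item $\Omega\subset\ree$, $n\ge2$, is open and connected, $\Omega^c:=\ree\setminus\Omega$, and $\delta(X):=\dist(X,\pom)$. We write $\sigma:=H^n|_{\pom}$ for surface measure and $\omega^X$ for harmonic measure with pole at $X$.
\item Balls are open. A surface ball is a set $\Delta=\Delta(x,r):=B(x,r)\cap\pom$ with $x\in\pom$, and $2\Delta:=\Delta(x,2r)$. In the theorems, $0<r<C_0\diam\pom$, where $C_0\ge1$ is any fixed number.
\item The constants $c,C$, and those implicit in $\lesssim$ and $\approx$, depend only on $n$, $C_0$ and the constants in the hypotheses of the statement being proved.
\item $\E(X):=c_n|X|^{1-n}$ is the positive fundamental solution of the Laplacian.
\item For a positive continuous function $\varrho$ on the unit sphere $\sph$, we set
\[
D(X,\varrho):=\{X+t\xi:\ \xi\in\sph,\ 0\le t<\varrho(\xi)\}.
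\]
\end{itemize}

The next four definitions agree with those of \cite{HM}.

\begin{definition}[\bf Corkscrews and Harnack Chains]
$\Omega$ satisfies the \emph{Corkscrew condition} if there is $c\in(0,1)$ such that, for each surface ball $\Delta=\Delta(x,r)$, the set $B(x,r)\cap\Omega$ contains a ball $B(X_\Delta,cr)$. We call $X_\Delta$ a Corkscrew point for $\Delta$. The \emph{exterior Corkscrew condition} asks the same of $B(x,r)\setminus\overline\Omega$, for $r<\diam\pom$.

$\Omega$ satisfies the \emph{Harnack Chain condition} if any $X,X'\in\Omega$ with $|X-X'|<\Lambda\min(\delta(X),\delta(X'))$ are linked by at most $C(\Lambda)$ balls in $\Omega$, such that consecutive balls intersect and each has diameter comparable to its distance to $\pom$. A \emph{1-sided NTA domain} is one with the Corkscrew and Harnack Chain properties.
\end{definition}

\begin{definition}[\bf ADR and UR]
The boundary is \emph{Ahlfors--David regular} (ADR) if $\sigma(\Delta(x,r))\approx r^n$ for $x\in\pom$ and $0<r<\diam\pom$. It is \emph{uniformly rectifiable} (UR) if in addition, for the same $x$ and $r$,
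\begin{equation}\label{eq-UR}
\iint_{B(x,r)}|\nabla^2\SL1(X)|^2\,\delta(X)\,dX\le Cr^n.
\end{equation}
Here $\nabla^2\SL1(X):=\int_{\pom}\nabla^2\E(X-z)\,d\sigma(z)$ for $X\notin\pom$.
\end{definition}

\begin{definition}[\bf Weak-$A_\infty$]
Let $\Delta=B\cap\pom$ be a surface ball. A measure $\omega$ is in weak-$A_\infty(\Delta)$ if there are $C,\theta>0$ such that
\[
\omega(F)\le C\left(\frac{\sigma(F)}{\sigma(\Delta')}\right)^{\theta}\omega(2\Delta')
\]
for all surface balls $\Delta'=B'\cap\pom$ with $2B'\subset B$ and all Borel sets $F\subset\Delta'$.
\end{definition}

\begin{definition}[\bf Interior big pieces]\label{def-bp}
$\Omega$ has \emph{interior big pieces} of a family $\mathfrak S$ of domains if there are $\alpha>0$ and $K>1$ with the following property. Let $Y\in\Omega$ with $\delta(Y)<\diam\pom$, and let $r:=K\delta(Y)$. Then there are $x\in\pom$ with $|x-Y|=\delta(Y)$, a subdomain $\Omega'\in\mathfrak S$ of $\Omega$, and $y\in\pom'\cap\Delta(x,r)$, such that
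\[
\sigma(\pom'\cap\Delta(x,r))\ge\alpha\,\sigma(\Delta(x,r))
\]
and $Y$ is a Corkscrew point in $\Omega'$ for $B(y,2r)\cap\pom'$.
\end{definition}

We also give a name to the lower bound in (c).

\begin{definition}[\bf Ampleness]\label{def-ample}
Harmonic measure is \emph{ample} if there are $\Lambda\ge2$ and $\eta,c_0\in(0,1)$ such that, for every $Y\in\Omega$ with $\delta(Y)<\diam\pom$ and every Borel set $A\subset\pom$,
\[
\sigma\big(B(Y,\Lambda\delta(Y))\setminus A\big)\le\eta\,\delta(Y)^n
\quad\Longrightarrow\quad \omega^Y(A)\ge c_0 .
\]
\end{definition}

\subsection{Statement of the Main Results}

We prove Theorem \ref{th-main} in the following form. For $F\subset\pom$, let $F_s:=\{z\in\pom:\dist(z,F)<s\}$.

\begin{theorem}\label{th-precise}
Under the hypotheses of Theorem \ref{th-main}, there are $C$ and $\theta\in(0,1)$ such that
\begin{equation}\label{eq-main}
\omega^X(F)\le C\left(\frac{\sigma(F)}{s^n}\right)^{\theta}\omega^X(F_s)
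\end{equation}
whenever $F\subset\pom$ is a bounded Borel set, $0<s<\diam\pom$, and $X\in\Omega$ satisfies $\dist(X,F)\ge s$.

Consequently, for every surface ball $\Delta=B\cap\pom$, we have $\omega^X\in$ weak-$A_\infty(\Delta)$ with uniform constants, both for $X=X_\Delta$ and for $X\in\Omega\setminus B$. Moreover $\omega^{X_\Delta}\ll\sigma$, and its density $k$ satisfies $\int_\Delta k^q\,d\sigma\le C\sigma(\Delta)^{1-q}$ for a uniform $q>1$.
\end{theorem}

We also recover the big pieces extension of the theorem. For this extension alone we quote one further result, the classical doubling property in NTA domains.

\begin{theorem}[{\cite[Theorem 1.27]{HM}}]\label{th-bp}
Suppose that $\pom$ is ADR, and that $\Omega$ has interior big pieces of a family of domains which satisfy the hypotheses of Theorem \ref{th-main} uniformly. Then $\omega^X\in$ weak-$A_\infty(\Delta)$, with uniform constants, for every surface ball $\Delta=B\cap\pom$ and every $X\in\Omega\setminus B$.
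\end{theorem}

\section{Outline of the Proof}

Section \ref{s-basic} collects some standard facts. In Section \ref{s-ext} we find exterior Corkscrew points. If a ball had almost no exterior part, then $\nabla\SL1$, whose divergence is $-\sigma$, would have to oscillate inside $\Omega$ at too many scales for \eqref{eq-UR}. The proof of Theorem \ref{th-precise} uses \eqref{eq-UR} and Harnack Chains only here.

In Section \ref{s-shadow} we consider the shadow that $\Omega^c$ casts when a light is placed at a boundary point. The shadow inherits the Corkscrew property, so few lit points lie close to it. It follows that some small interior ball is fully lit from a large set of boundary points. This set lies on the boundary of a star-shaped subdomain.

Sections \ref{s-star} and \ref{s-weak} use one device twice. We choose a function in the domain with the following property: seen from any point where the function equals $t$, a fixed portion of harmonic measure lies where it is at most $Nt$. In Section \ref{s-star} the function is the radial derivative of the Green function of the subdomain, and the outcome is ampleness. In Section \ref{s-weak} it is the maximal function of $F$, and the outcome is \eqref{eq-main}. Section \ref{s-proofs} puts the pieces together.

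\section{Some elementary estimates}\label{s-basic}

From now on $\pom$ is ADR. The upper bound $\sigma(B(X,\rho))\lesssim\rho^n$ then holds for all $X\in\ree$ and all $\rho>0$. Also, for $x\in\pom$ and $0<\tau\le r<\diam\pom$,
\begin{equation}\label{eq-strip}
|\{X\in B(x,r):\delta(X)<\tau\}|\lesssim\tau r^n .
\end{equation}
Indeed, a maximal $\tau$-separated subset of $\Delta(x,2r)$ has $\lesssim(r/\tau)^n$ points, and the balls of radius $2\tau$ around them cover the set in question.

We recall some classical potential theory; see \cite{AG}. The Newtonian potential of $\sigma|_{\Delta(x,r)}$ is everywhere $\lesssim r$, so $\Delta(x,r)$ has capacity $\gtrsim r^{n-1}$. By Wiener's test, every boundary point is regular. Thus, for $f\in C_c(\pom)$, the harmonic function
\[
u_f(X):=\int_{\pom}f\,d\omega^X
\]
extends continuously to $\overline\Omega$ with boundary values $f$. If $\Omega$ is unbounded, harmonic measure is defined by exhaustion, as in \cite{HM}. In that case $u_f\to0$ at infinity, by comparison with a multiple of $\E(\cdot-x_0)$, $x_0\in\pom$. In all cases $\omega^X$ is a Radon measure of mass at most $1$, and $X\mapsto\omega^X(A)$ is harmonic for each Borel set $A$.

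\begin{lemma}\label{lemma-mp}
Let $W\subset\Omega$ be open, and let $A,A'\subset\pom$ be Borel sets with $A\cap\overline W=\emptyset$. If $\omega^Y(A')\ge c_0>0$ for all $Y\in\Omega\cap\partial W$, then $c_0\,\omega^X(A)\le\omega^X(A')$ for all $X\in W$.
\end{lemma}

\begin{proof}
By inner regularity we may take $A$ compact. Choose $f\in C_c(\pom)$ with $1_A\le f\le1$ and $f=0$ on $\overline W\cap\pom$. The harmonic function $c_0u_f(X)-\omega^X(A')$ has non-positive upper limit at every point of $\partial W$ and at infinity. By the maximum principle it is non-positive in $W$.
\end{proof}

\section{Uniform rectifiability implies exterior Corkscrews}\label{s-ext}

In this section $\Omega$ is a 1-sided NTA domain with ADR boundary.

\begin{lemma}\label{lemma-osc}
There is a constant $M\ge2$ with the following property. Let $y\in\pom$ and $0<s<\diam\pom$. Suppose that every $X\in B(y,s)$ with $\delta(X)\ge s/M$ lies in $\Omega$. Then
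\[
\iint_{U(y,s)}|\nabla^2\SL1|^2\,\delta\,dX\gtrsim s^n,
\qquad U(y,s):=\{X\in B(y,Ms):\delta(X)>s/M\}.
\]
\end{lemma}

\begin{proof}
We may assume that $y=0$ and $s=1$. Let $B:=B(0,1)$, and for $X\notin\pom$ set
\[
\R(X):=\int_{\pom}\Big(\nabla\E(X-z)-1_{\{|z|\ge2\}}\nabla\E(-z)\Big)\,d\sigma(z),
\]
so that $\nabla\R=\nabla^2\SL1$. Summing over dyadic annuli shows that, for $X\in B$, the integral of the absolute value of the integrand is $\lesssim\log(2/\delta(X))$. Let $X_0$ be a Corkscrew point for $\Delta(0,1)$. Then $|\R(X_0)|\lesssim1$, and \eqref{eq-strip} gives
\begin{equation}\label{eq-small}
\iint_{B\cap\{\delta<\tau\}}|\R-\R(X_0)|\,dX\lesssim\tau^{1/2},\qquad 0<\tau\le1 .
\end{equation}
Fix $0\le\Phi\in C_0^\infty(B)$ with $\Phi=1$ on $B(0,1/2)$. We have $\iint\nabla\Phi\,dX=0$ and $\iint\nabla\E(X-z)\cdot\nabla\Phi(X)\,dX=\Phi(z)$. Hence, by Fubini's theorem,
\[
1\lesssim\int_{\pom}\Phi\,d\sigma=\iint_B\big(\R-\R(X_0)\big)\cdot\nabla\Phi\,dX\lesssim\iint_B|\R-\R(X_0)|\,dX .
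\]
Comparing this with \eqref{eq-small} for a small fixed $\tau\approx1$, we find $X_1\in B$ such that $\delta(X_1)\ge\tau$ and $|\R(X_1)-\R(X_0)|\gtrsim1$.

If $M\ge1/\tau$, then $X_1\in\Omega$ by hypothesis. A Harnack Chain provides a path from $X_0$ to $X_1$ of length $\lesssim1$ on which $\delta\approx1$, with constants independent of $M$. At some point $Z$ of this path, $|\nabla^2\SL1(Z)|\gtrsim1$. For $M$ large, $B(Z,\delta(Z)/2)\subset U(0,1)$. Since $\nabla^2\SL1$ is harmonic in this ball, the mean value property completes the proof.
\end{proof}

\begin{proposition}[\cite{AHMNT}]\label{prop-ext}
If $\pom$ is UR, then $\Omega$ satisfies the exterior Corkscrew condition.
\end{proposition}

\begin{proof}
Let $x\in\pom$ and $0<r<\diam\pom$. Suppose that $B(x,r)\setminus\overline\Omega$ contains no ball of radius $\eps r$, where $\eps<1/(4M^2)$. Then every $X\in B(x,r/2)$ with $\delta(X)\ge\eps r$ lies in $\Omega$. So Lemma \ref{lemma-osc} applies whenever $y\in\Delta(x,r/4)$ and $M\eps r\le s\le r/(4M)$, and for these pairs $U(y,s)\subset B(x,r)$.

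Integrate its conclusion over these pairs against $s^{-n-1}\,d\sigma(y)\,ds$. A given $X$ belongs to $U(y,s)$ only if $\delta(X)/M<s<M\delta(X)$ and $y\in B(X,Ms)$, and the set of such $(y,s)$ has measure $\lesssim1$. By Fubini's theorem and \eqref{eq-UR},
\[
r^n\log\frac1{4M^2\eps}\lesssim\iint_{B(x,r)}|\nabla^2\SL1|^2\,\delta\,dX\lesssim r^n .
\]
Therefore $\eps\gtrsim1$.
\end{proof}

\section{Shadows and a star-shaped subdomain}\label{s-shadow}

This section is a variant of the proof of \cite[Theorem II]{Az1}. Given $b\in(0,1)$, call a set $\Sigma\subset\ree$ \emph{$b$-thick} if $\Sigma\cap B(X,\rho)$ contains a ball of radius $b\rho$ whenever $X\in\Sigma$ and $0<\rho\le1$. This property is preserved by translations, by dilations with factor at least $1$, and by arbitrary unions. We need the standard estimate for porous sets.

\begin{lemma}\label{lemma-porous}
Let $\Sigma$ be a $b$-thick Borel set and $I_0$ a unit cube. For $0<\eps<1/8$, the set $T:=\{X\in I_0\setminus\Sigma:\dist(X,\Sigma)<\eps\}$ satisfies $|T|\le C\eps^\kappa$, where $C$ and $\kappa>0$ depend only on $n$ and $b$.
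\end{lemma}

\begin{proof}
Every cube $I$ of side $\ell\in[8\eps,1]$ contains a ball of radius $b\ell/8$ that misses $T$. To see this, let $X_I$ be its center. If $B(X_I,\ell/4)$ contains a point $X\in\Sigma$, take a ball inside $\Sigma\cap B(X,\ell/4)$. Otherwise $B(X_I,\ell/8)$ misses $T$.

So there is an integer $m=m(n,b)\ge2$ such that, when $I$ is cut into $m^{n+1}$ equal cubes, one of them misses $T$. Starting from $I_0$ and iterating, we get $|T|\le(1-m^{-n-1})^j$ as long as $m^{-j}\ge8\eps$.
\end{proof}

\begin{proposition}\label{prop-star}
Suppose that $\pom$ is ADR and that $\Omega$ satisfies the exterior Corkscrew condition. There are constants $a,L>0$ such that, if $Y\in\Omega$ and $\delta(Y)=1<\diam\pom$, then
\[
D:=D(X,\varrho)\subset\Omega\qquad\text{and}\qquad\sigma\big(\partial D\cap B(Y,2)\big)\ge a
\]
for some $X\in B(Y,1/2)$ and some $L$-Lipschitz function $\varrho:\sph\to[1/2,3]$.
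\end{proposition}

\begin{proof}
The set $\Omega^c$ is $b$-thick with $b\approx1$. Indeed, for $X\in\Omega^c$ the ball $B(X,\rho/2)$ either lies in $\Omega^c$ or contains a boundary point, at which we use the exterior Corkscrew condition with radius $\rho/2$.

Let $B_0:=B(Y,1/2)$ and $\Gamma:=\pom\cap B(Y,2)$. For $z\in\Gamma$ define the \emph{shadow}
\[
\Sigma_z:=\bigcup_{0<\lambda\le1}\Big(z+\lambda^{-1}(\Omega^c-z)\Big).
\]
It is $b$-thick, and $X\notin\Sigma_z$ exactly when the segment $(z,X]$ lies in $\Omega$. The set of pairs $(X,z)$ with $X\in\Sigma_z$ is a countable union of closed sets. The function $\dist(X,\Sigma_z)$ is an infimum of continuous functions of $(X,z)$. So all the sets below are Borel.

Since $\delta(Y)=1$, the set $B(Y,2)\setminus\overline\Omega$ contains a ball of radius $\approx1$. Given $X\in B_0$, each segment from $X$ to that ball first leaves $\Omega$ at a point $z\in\Gamma$ with $X\notin\Sigma_z$. The directions of these segments fill a spherical cap of measure $\gtrsim1$. The map $z\mapsto(z-X)/|z-X|$ is $4$-Lipschitz on $\pom$, because $\delta(X)>1/2$. Hence, for some $a\approx1$,
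\[
\sigma(\{z\in\Gamma:X\notin\Sigma_z\})\ge2a\qquad\text{for all }X\in B_0 .
\]
On the other hand, Fubini's theorem and Lemma \ref{lemma-porous} give
\[
\iint_{B_0}\sigma\big(\{z\in\Gamma:X\notin\Sigma_z,\ \dist(X,\Sigma_z)<\eps\}\big)\,dX\lesssim\eps^\kappa\sigma(\Gamma)\lesssim\eps^\kappa .
\]
Fix $\eps\approx1$ so that the left side is less than $a|B_0|$. Then there is $X\in B_0$ for which
\[
\Gamma':=\{z\in\Gamma:\dist(X,\Sigma_z)\ge\eps\}\quad\text{satisfies}\quad\sigma(\Gamma')\ge a .
\]

Move the origin to $X$. For $z\in\Gamma'$ we have $1/2<|z|<3$, and the fact that $B(0,\eps)$ misses $\Sigma_z$ means that
\begin{equation}\label{eq-cone}
B\big((1-\lambda)z,\lambda\eps\big)\subset\Omega,\qquad0<\lambda\le1 .
\end{equation}
With $\hat z:=z/|z|$ and $L:=9/\eps$, define
\[
\varrho(\xi):=\max\Big\{\tfrac12,\ \sup_{z\in\Gamma'}\big(|z|-L|\xi-\hat z|\big)\Big\}.
\]
We check that $t\xi\in\Omega$ when $0\le t<\varrho(\xi)$. This is clear if $t<1/2$. Otherwise $L|\xi-\hat z|<|z|-t$ for some $z\in\Gamma'$. Writing $t=(1-\lambda)|z|$ with $0<\lambda<1$, we get
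\[
|t\xi-(1-\lambda)z|=t\,|\xi-\hat z|<t\lambda|z|/L\le\lambda\eps,
\]
and \eqref{eq-cone} applies. Thus $D\subset\Omega$. Finally, each $z\in\Gamma'$ satisfies $\varrho(\hat z)\ge|z|$ and $z\notin D$, so $\Gamma'\subset\partial D$.
\end{proof}

\section{A lower bound for harmonic measure}\label{s-star}

The next lemma is the only consequence of Dahlberg's theorem that we need. We prove it directly.

\begin{lemma}\label{lemma-lower}
Let $D=D(0,\varrho)$, where $\varrho:\sph\to[1/2,3]$ is $L$-Lipschitz. Let $u\ge0$ be harmonic in $D$ and continuous on $\overline D$. If $u\ge1$ on a Borel set $A\subset\partial D$ with $H^n(A)\ge a>0$, then $u(0)\ge c(n,L,a)>0$.
\end{lemma}

\begin{proof}
Implicit constants in this proof depend only on $n$ and $L$.

\smallskip
\noindent{\bf Step 1: Reduction to a smooth domain.}
Average $\varrho$ over small rotations and subtract a small constant. This gives a smooth $L$-Lipschitz function below $\varrho$ and as close to it as we wish. Moving $A$ radially onto the new boundary changes its measure by a bounded factor, and $u\ge1/2$ on the image by uniform continuity. So we may assume that $\varrho$ is smooth, with values in $[1/3,3]$.

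Since $\partial D$ is a bi-Lipschitz image of $\sph$, we have $H^n(\partial D\cap B(z,r))\lesssim r^n$. The function $p(X):=|X|/\varrho(X/|X|)$ is homogeneous of degree one, equals $1$ on $\partial D$, and has Lipschitz constant $\lesssim1$. Therefore, if $\nu$ is the outer unit normal,
\begin{equation}\label{eq-geom}
z\cdot\nu(z)\approx1,\qquad\dist(\lambda z,\partial D)\approx|\lambda z-z|\qquad(z\in\partial D,\ \lambda\ge0).
\end{equation}

\smallskip
\noindent{\bf Step 2: The radial derivative.}
Let $G$ and $\omega_D$ be the Green function and harmonic measure of $D$. Put $g:=G(\cdot,0)$, so that $d\omega_D^0=k\,dH^n$ with $k=-\partial_\nu g>0$. Define
\[
v(X):=-X\cdot\nabla g(X).
\]
On $\partial D$ we have $v=(z\cdot\nu)\,k\approx k$. The operator $X\cdot\nabla$ preserves harmonic functions, and $-X\cdot\nabla\E=(n-1)\E$. Hence $v-(n-1)g$ is harmonic in all of $D$, that is,
\begin{equation}\label{eq-v}
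v(Z)=(n-1)\,g(Z)+\int_{\partial D}v\,d\omega_D^Z,\qquad Z\in D\setminus\{0\}.
\end{equation}
Both terms on the right are positive. Comparing $g$ with the Green function of $B(0,1/3)$, we see that $v\ge t_0$ for $0<|Z|\le1/6$, where $t_0=t_0(n)>0$.

\smallskip
\noindent{\bf Step 3: The estimate from a level set.}
Let $E_t:=\{z\in\partial D:v(z)<t\}$. We claim that there is $N\approx1$ such that, for $0<t<t_0$, every $z\in E_t$ admits a radius $r\in(0,3)$ with
\begin{equation}\label{eq-local}
\omega_D^0\big(E_{Nt}\cap B(z,4r)\big)\gtrsim t\,r^n .
\end{equation}
Choose $Z$ on the segment $(0,z)$ with $v(Z)=t$, and let $r:=|Z-z|$. Since $|Z|>1/6$, \eqref{eq-geom} gives $c\approx1$ such that $B(Z,2cr)\subset D\setminus\{0\}$. By the gradient estimate for positive harmonic functions,
\begin{equation}\label{eq-grad}
t\le3|\nabla g(Z)|\lesssim g(Z)/r .
\end{equation}
By \eqref{eq-geom} again, the reflected point $Z^*:=2z-Z$ lies at distance $\gtrsim r$ from $\overline D$. Therefore
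\[
(2r)^{1-n}=\int_{\partial D}|x-Z^*|^{1-n}\,d\omega_D^Z(x)\le Cr^{1-n}\,\omega_D^Z(B(z,4r))+(3r)^{1-n}.
\]
Thus $\omega_D^Z(B(z,4r))\ge2/N$ for some $N\approx1$. By \eqref{eq-v} and Chebyshev's inequality, $\omega_D^Z(\partial D\setminus E_{Nt})\le1/N$. So the set $A_z:=E_{Nt}\cap B(z,4r)$ has $\omega_D^Z(A_z)\ge1/N$.

Harnack's inequality and the bound $G(X,Z)\le\E(X-Z)$ now give
\[
\omega_D^X(A_z)\gtrsim r^{n-1}G(X,Z)
\]
for $X\in\partial B(Z,cr)$. By the maximum principle the same holds throughout $D\setminus B(Z,cr)$. Taking $X=0$ and using \eqref{eq-grad}, we obtain \eqref{eq-local}.

\smallskip
\noindent{\bf Step 4: Integration over the levels.}
By the Vitali covering lemma, there are disjoint balls $B(z_j,4r_j)$ as in \eqref{eq-local} whose five-fold dilates cover $E_t$. Hence
\[
t\,H^n(E_t)\lesssim t\sum_jr_j^n\lesssim\omega_D^0(E_{Nt}),\qquad0<t<t_0 .
\]
Divide by $t^2$ and integrate over $\tau<t<t_0$. Since $v\approx k$ on $\partial D$,
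\begin{equation}\label{eq-log}
H^n(E_\tau)\,\log\frac{t_0}\tau\lesssim\int_0^\infty\omega_D^0(E_{Nt})\,\frac{dt}{t^2}=N\int_{\partial D}\frac kv\,dH^n\lesssim1 .
\end{equation}
Choose $\tau=\tau(n,L,a)$ so that $H^n(E_\tau)\le a/2$. Then $u(0)\ge\int_{A\setminus E_\tau}k\,dH^n\gtrsim\tau a$.
\end{proof}

\begin{corollary}\label{cor-ample}
If $\pom$ is ADR and $\Omega$ satisfies the exterior Corkscrew condition, then harmonic measure is ample, with $\Lambda=2$.
\end{corollary}

\begin{proof}
Rescale so that $\delta(Y)=1$, take $a$, $X$ and $D$ from Proposition \ref{prop-star}, and let $\eta:=\min(a,1)/2$. If $\sigma(B(Y,2)\setminus A)\le\eta$, then $A\cap\partial D$ contains a compact set $A'$ with $H^n(A')\ge a/4$. For every $f\in C_c(\pom)$ with $f\ge1_{A'}$, Lemma \ref{lemma-lower} gives $u_f(X)\gtrsim1$. Taking the infimum over $f$ yields $\omega^X(A')\gtrsim1$. By Harnack's inequality in $B(Y,1)$, we conclude that $\omega^Y(A)\gtrsim1$.
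\end{proof}

\section{Ampleness implies the weak-$A_\infty$ estimate}\label{s-weak}

We now prove a form of the criterion of Bennewitz and Lewis. No Corkscrew or Harnack Chain condition is assumed in this section.

\begin{proposition}\label{prop-weak}
Suppose that $\pom$ is ADR and that harmonic measure is ample. Then \eqref{eq-main} holds for all $F$, $s$ and $X$ as in Theorem \ref{th-precise}.
\end{proposition}

\begin{proof}
We may assume that $F$ is non-empty and relatively open. Indeed, any bounded Borel set $F$ lies in relatively open subsets of $F_{s/2}$ with measure arbitrarily close to $\sigma(F)$, and we can apply the result to these with $s/2$ in place of $s$.

Define, at every point $Y\in\ree$,
\[
P(Y):=\sup_{\rho>0}\frac{\sigma(F\cap B(Y,\rho))}{\rho^n},
\qquad\text{and let}\qquad t_0:=\frac{\sigma(F)}{s^n}>0 .
\]
The function $P$ is bounded and lower semicontinuous. Since $F$ is relatively open, $P\ge c_1$ on $F$, where $c_1$ is the lower ADR constant. Clearly
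\begin{equation}\label{eq-far}
P(Y)\le t_0\qquad\text{if }\dist(Y,F)\ge s .
\end{equation}
For $Y\in\Omega$ only the radii $\rho>\delta(Y)$ matter, so
\begin{equation}\label{eq-slow}
P(Y)\le\Big(1+\frac{|Y-Z|}{\delta(Y)}\Big)^nP(Z)\qquad\text{for all }Z\in\ree .
\end{equation}
In particular, $P$ is continuous in $\Omega$. Write $O_t:=\{z\in\pom:P(z)>t\}$.

\smallskip
\noindent{\bf Step 1: The estimate from a level set.}
We claim that there is a constant $N>(1+\Lambda)^n$ such that
\begin{equation}\label{eq-level}
\omega^Y(O_{t/N}\setminus O_{Nt})\ge c_0\qquad\text{whenever }Y\in\Omega\text{ and }P(Y)=t>t_0 .
\end{equation}
Let $d:=\delta(Y)$ and $\Gamma:=\pom\cap B(Y,\Lambda d)$. By \eqref{eq-far} we have $d<s<\diam\pom$, and by \eqref{eq-slow} we have $\Gamma\subset O_{t/N}$.

For $z\in\Gamma\cap O_{Nt}$, choose $\rho$ with $\sigma(F\cap B(z,\rho))>Nt\rho^n$. Necessarily $\rho<d$, since otherwise $B(z,\rho)\subset B(Y,(1+\Lambda)\rho)$, which contradicts $P(Y)=t$. So these balls lie in $B(Y,(1+\Lambda)d)$, and the Vitali covering lemma gives
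\[
\sigma(\Gamma\cap O_{Nt})\lesssim\frac{\sigma\big(F\cap B(Y,(1+\Lambda)d)\big)}{Nt}\le\frac{(1+\Lambda)^n}{N}\,d^n .
\]
For $N$ large, it follows that $\sigma(\Gamma\cap O_{Nt})\le\eta d^n$. Ampleness now yields \eqref{eq-level}.

\smallskip
\noindent{\bf Step 2: The maximum principle.}
For $t>t_0$, let $W:=\{Y\in\Omega:P(Y)<t\}$. This open set contains $X$, by \eqref{eq-far}. We have $P=t$ on $\Omega\cap\partial W$ by continuity, and $P\le t$ on $\overline W$ by lower semicontinuity. In particular $O_{Nt}$ misses $\overline W$. By \eqref{eq-level} and Lemma \ref{lemma-mp},
\[
c_0\,\omega^X(O_{Nt})\le\omega^X(O_{t/N})-\omega^X(O_{Nt}),
\]
that is, $\omega^X(O_{Nt})\le(1+c_0)^{-1}\omega^X(O_{t/N})$. Apply this with $t=Nt_0,N^3t_0,\dots$. Since $O_{t_0}\subset F_s$ by \eqref{eq-far}, we obtain
\[
\omega^X(O_{N^{2j}t_0})\le(1+c_0)^{-j}\,\omega^X(F_s),\qquad j\ge0 .
\]
If $t_0\ge c_1$, then \eqref{eq-main} is trivial. Otherwise take the largest $j$ with $N^{2j}t_0<c_1$. Then $F\subset O_{N^{2j}t_0}$, and \eqref{eq-main} follows, with $\theta\in(0,1)$ defined by $N^{2\theta}=1+c_0$.
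\end{proof}

\section{Proofs of the theorems}\label{s-proofs}

\subsection{Proof of Theorems \ref{th-main} and \ref{th-precise}}\label{ss-main}

By Proposition \ref{prop-ext}, $\Omega$ satisfies the exterior Corkscrew condition. Corollary \ref{cor-ample} and Proposition \ref{prop-weak} then give \eqref{eq-main}.

Let $\Delta=B\cap\pom$ have radius $r$. Let $F\subset\Delta'=B'\cap\pom$, where $B'$ has radius $r'$ and $2B'\subset B$. Put $s:=\min(c,1/C_0)\,r'$, with $c$ the Corkscrew constant. Then $s<\diam\pom$, $F_s\subset2\Delta'$ and $\sigma(\Delta')\lesssim s^n$. Also $\dist(X,F)\ge s$, both for $X=X_\Delta$ and for $X\in\Omega\setminus B$. So \eqref{eq-main} yields the weak-$A_\infty$ inequality for these poles. This proves Theorem \ref{th-main}.

Finally, \eqref{eq-main} with $s\approx r$ shows that $\omega^{X_\Delta}(F)\lesssim(\sigma(F)/r^n)^\theta$ for all bounded Borel sets $F$. Thus $\omega^{X_\Delta}$ has a density $k$. The choice $F=\{z\in\Delta:r^nk(z)>\lambda\}$ gives $\sigma(F)\lesssim\lambda^{-1/(1-\theta)}r^n$, and the $L^q$ bound follows for $1<q<1/(1-\theta)$. \qed

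\subsection{Proof of Theorem \ref{th-bp}}

We use the following doubling property, due to Jerison and Kenig \cite[Section 4]{JK2}; see \cite{Az2} for a treatment that includes unbounded domains. If $\Omega$ is a 1-sided NTA domain with the exterior Corkscrew property, there are uniform constants $c_*\in(0,1)$ and $C$ such that, for $X\in\Omega$ and $z\in\pom$,
\begin{equation}\label{eq-doubling}
\omega^X(\Delta(z,2\rho))\le C\,\omega^X(\Delta(z,\rho)),\qquad0<\rho\le c_*\min(\delta(X),\diam\pom).
\end{equation}

\begin{lemma}\label{lemma-reverse}
Let $\Omega$ be as in Theorem \ref{th-main}. If $A\subset\Delta=\Delta(x,r)$ is a Borel set with $\sigma(A)\ge ar^n>0$, then $\omega^{X_\Delta}(A)\ge c(a)>0$.
\end{lemma}

\begin{proof}
Assume that $r=1$, and write $\omega:=\omega^{X_\Delta}=k\,\sigma$. By Proposition \ref{prop-ext}, \eqref{eq-doubling} holds for $\omega$ up to the radius $\rho_0:=c_*\min(\delta(X_\Delta),\diam\pom)\approx1$. For $z\in\Delta$, apply Corollary \ref{cor-ample} at a Corkscrew point for $\Delta(z,\rho_0/3)$, and move the pole to $X_\Delta$ along a Harnack Chain. This gives $\omega(\Delta(z,\rho_0))\ge t_0\,\sigma(\Delta(z,\rho_0))$ with $t_0\approx1$.

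Let $0<t<t_0$. By Lebesgue differentiation, for $\sigma$-a.e.\ $z\in\Delta$ with $k(z)<t$ there is a largest $\rho=2^{-j}\rho_0$, $j\ge1$, such that $\Delta':=\Delta(z,\rho)$ satisfies $\omega(\Delta')<t\sigma(\Delta')$. By maximality and \eqref{eq-doubling}, $\omega(\Delta')\approx\omega(2\Delta')\approx t\rho^n$. Chebyshev's inequality gives $\sigma(\Delta'\cap\{k\ge Nt\})\le\sigma(\Delta')/N$. By \eqref{eq-main} with $s=\rho$, this set has $\omega$-measure $\lesssim N^{-\theta}t\rho^n$. So, for a large fixed $N$,
\[
\omega(\Delta'\cap\{k<Nt\})\gtrsim t\rho^n .
\]
The Vitali covering lemma gives $t\,\sigma(\Delta\cap\{k<t\})\lesssim\omega(2\Delta\cap\{k<Nt\})$. Integrating as in \eqref{eq-log}, we get
\[
\sigma(\Delta\cap\{k<\tau\})\,\log\frac{t_0}{\tau}\lesssim\sigma(2\Delta)\lesssim1,\qquad 0<\tau<t_0.
\]
For $\tau=\tau(a)$ small enough, it follows that $\omega(A)\ge\tau a/2$.
\end{proof}

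\begin{proof}[Proof of Theorem \ref{th-bp}]
By Proposition \ref{prop-weak} and the choice of $s$ made in Section \ref{ss-main} (now with $c=1$), it suffices to show that harmonic measure is ample. Let $Y,r,x,y,\Omega'$ be as in Definition \ref{def-bp}, and take $\Lambda:=K+1$.

Suppose that $\sigma(B(Y,\Lambda\delta(Y))\setminus A)\le\eta\,\delta(Y)^n$. If $\eta$ is small enough, then $A\cap\pom'\cap\Delta(x,r)$ contains a compact set $A'$ with $H^n(A')\gtrsim r^n$. In particular $r\lesssim\diam\pom'$. Since $A'\subset B(y,2r)$, Lemma \ref{lemma-reverse} applies in $\Omega'$ and gives $\omega_{\Omega'}^Y(A')\gtrsim1$.

For $f\in C_c(\pom)$ with $f\ge1_{A'}$, the function $u_f$ is non-negative and continuous on $\overline{\Omega'}$. The maximum principle in $\Omega'$ gives $u_f(Y)\ge\omega_{\Omega'}^Y(A')$. Taking the infimum over $f$, we conclude that $\omega^Y(A)\ge\omega^Y(A')\gtrsim1$.
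\end{proof}

\begin{thebibliography}{AHMMT}

\bibitem[AG]{AG} D. H. Armitage and S. J. Gardiner, \emph{Classical Potential Theory}, Springer, 2001.

\bibitem[Az1]{Az1} J. Azzam, Tangents, rectifiability, and corkscrew domains, \emph{Publ. Mat.} 62 (2018), 161--176; arXiv:1505.03960.

\bibitem[Az2]{Az2} J. Azzam, Semi-uniform domains and the $A_\infty$ property for harmonic measure, \emph{Int. Math. Res. Not.} (2021), 6717--6771; arXiv:1711.03088.

\bibitem[AHMMT]{AHMMT} J. Azzam, S. Hofmann, J. M. Martell, M. Mourgoglou and X. Tolsa, Harmonic measure and quantitative connectivity: geometric characterization of the $L^p$-solvability of the Dirichlet problem, \emph{Invent. Math.} 222 (2020), 881--993.

\bibitem[AHMNT]{AHMNT} J. Azzam, S. Hofmann, J. M. Martell, K. Nystr\"om and T. Toro, A new characterization of chord-arc domains, \emph{J. Eur. Math. Soc.} 19 (2017), 967--981.

\bibitem[Ba]{Ba} M. Badger, Null sets of harmonic measure on NTA domains: Lipschitz approximation revisited, \emph{Math. Z.} 270 (2012), 241--262.

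\bibitem[BL]{BL} B. Bennewitz and J. L. Lewis, On weak reverse H\"older inequalities for nondoubling harmonic measures, \emph{Complex Var. Theory Appl.} 49 (2004), 571--582.

\bibitem[BiJo]{BiJo} C. J. Bishop and P. W. Jones, Harmonic measure and arclength, \emph{Ann. of Math.} 132 (1990), 511--547.

\bibitem[CF]{CF} R. R. Coifman and C. Fefferman, Weighted norm inequalities for maximal functions and singular integrals, \emph{Studia Math.} 51 (1974), 241--250.

\bibitem[Dah]{Dah} B. Dahlberg, Estimates of harmonic measure, \emph{Arch. Rational Mech. Anal.} 65 (1977), 275--288.

\bibitem[DJe]{DJe} G. David and D. Jerison, Lipschitz approximation to hypersurfaces, harmonic measure, and singular integrals, \emph{Indiana Univ. Math. J.} 39 (1990), 831--845.

\bibitem[DS]{DS} G. David and S. Semmes, \emph{Analysis of and on Uniformly Rectifiable Sets}, Math. Surveys Monogr. 38, Amer. Math. Soc., 1993.

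\bibitem[HL]{HL} S. Hofmann and P. Le, BMO solvability and absolute continuity of harmonic measure, \emph{J. Geom. Anal.} 28 (2018), 3278--3299; arXiv:1607.00418.

\bibitem[HM]{HM} S. Hofmann and J. M. Martell, Uniform rectifiability and harmonic measure I: Uniform rectifiability implies Poisson kernels in $L^p$, \emph{Ann. Sci. \'Ecole Norm. Sup.} 47 (2014), 577--654.

\bibitem[HMU]{HMU} S. Hofmann, J. M. Martell and I. Uriarte-Tuero, Uniform rectifiability and harmonic measure II: Poisson kernels in $L^p$ imply uniform rectifiability, \emph{Duke Math. J.} 163 (2014), 1601--1654.

\bibitem[JK1]{JK1} D. Jerison and C. Kenig, An identity with applications to harmonic measure, \emph{Bull. Amer. Math. Soc.} 2 (1980), 447--451.

\bibitem[JK2]{JK2} D. Jerison and C. Kenig, Boundary behavior of harmonic functions in non-tangentially accessible domains, \emph{Adv. Math.} 46 (1982), 80--147.

\bibitem[JKV]{JKV} P. W. Jones, N. H. Katz and A. Vargas, Checkerboards, Lipschitz functions and uniform rectifiability, \emph{Rev. Mat. Iberoam.} 13 (1997), 189--210.

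\bibitem[Lav]{Lav} M. Lavrentiev, Boundary problems in the theory of univalent functions (Russian), \emph{Mat. Sb.} 43 (1936), 815--846.

\bibitem[Pr]{Pr} M. Prats, Weak reverse H\"older inequalities for doubling measures on closed subsets of $\mathbb{R}^d$, preprint, 2026, arXiv:2610.05320.

\bibitem[RR]{RR} F. Riesz and M. Riesz, \"Uber die Randwerte einer analytischen Funktion, \emph{Quatri\`eme Congr\`es des Math\'ematiciens Scandinaves} (Stockholm, 1916), 27--44.

\bibitem[Se]{Se} S. Semmes, Analysis vs.\ geometry on a class of rectifiable hypersurfaces in $\mathbb{R}^n$, \emph{Indiana Univ. Math. J.} 39 (1990), 1005--1035.

\bibitem[St]{St} E. M. Stein, Note on the class $L\log L$, \emph{Studia Math.} 32 (1969), 305--310.

\end{thebibliography}

\end{document}
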